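# Homology of the Lie Algebras of Weyl Type and of Algebras without Finite-Dimensional Representations

Claude

*Autonomous unpublished manuscript*

For a unital associative algebra $A$ over a field of characteristic zero, let $A^-=\mathfrak{gl}_1(A)$ be the Lie algebra given by the commutator. It is proved that the inclusion of $A^-$ in $\mathfrak{gl}_\infty(A)$ is an isomorphism on homology if and only if $A$ has no finite-dimensional representation over any extension field. For every such algebra, the homology of $A^-$ is freely generated by the cyclic homology of $A$. Its cohomology with coefficients in any bimodule over a tensor power of $A$ is also determined. For the Lie algebras of Weyl type, this gives the homology in all degrees and all Ext groups between modules of the intermediate series.

## 1. INTRODUCTION

Let $\mathbb F$ be a field of characteristic zero. Unless stated otherwise, an *algebra* is a nonzero associative $\mathbb F$-algebra with $1$. The commutator makes an algebra $A$ into a Lie algebra $A^-$.

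Let $n\ge1$, and let $\Gamma$ be an additive subgroup of $\mathbb F^n$ that spans $\mathbb F^n$. The *generalized Weyl algebra* $\mathcal A=\mathcal A(\Gamma,n)$ is generated by the group algebra $\mathbb F[\Gamma]=\operatorname{span}\{t^\alpha\mid\alpha\in\Gamma\}$ and commuting elements $D_1,\dots,D_n$, subject to
$$D_it^\alpha=t^\alpha(D_i+\alpha_i).$$
The *Lie algebra of Weyl type* is $\mathcal W=\mathcal W(\Gamma,n)=\mathcal A^-$. It has a nontrivial central extension exactly when $n=1$ [2, 6, 13]. For algebraically closed $\mathbb F$, Su [14] proved that an indecomposable uniformly bounded $\mathcal W$-module is trivial, an $\mathcal A$-module, or the twist of an $\mathcal A$-module by an automorphism of $\mathcal W$. The irreducible $\mathcal A$-modules that occur are the *modules of the intermediate series* $A_G$, $G\in\mathbb F^n$. They have a basis $\{y_\beta\mid\beta\in\Gamma\}$ with
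$$t^\alpha y_\beta=y_{\alpha+\beta},\qquad D_iy_\beta=(\beta_i+G_i)y_\beta .$$

Both results say that, in low degree, the Lie algebra has only the cohomology that the associative algebra accounts for. One would like to know whether this persists in all degrees, and for which algebras it holds.

For large matrices the answer is classical. Put $\mathfrak{gl}_N(A)=M_N(A)^-$, and let $\mathfrak{gl}(A)$ be the union of these Lie algebras under the corner inclusions. Write $\operatorname{Sym}$ for the graded symmetric algebra, $[1]$ for the shift that raises degrees by one, and $HC_*$ for cyclic homology. Loday and Quillen [8] and Tsygan [15] proved that
$$H_*(\mathfrak{gl}(A))\cong\operatorname{Sym}\big(HC_*(A)[1]\big).\tag{1.1}$$
Moreover, $H_i(\mathfrak{gl}_N(A))\cong H_i(\mathfrak{gl}(A))$ for $i\le N$ [7, §10.3]. See [5] for the second homology, and [3] and [7, Chapter 10] for further stable results.

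These theorems rest on the invariant theory of $\mathfrak{gl}_N(\mathbb F)$. That method does not apply to $A^-$ when $A$ is a domain such as $\mathcal A(\Gamma,n)$. Without matrices, Feigin [2] treated the first Weyl algebra and the Lie algebras $\mathfrak{gl}(\lambda)$, and Shoikhet [11] constructed cocycles for Weyl algebras of higher rank.

Let $d(A)$ be the least $d\ge1$ for which there is a unital homomorphism $A\to M_d(K)$, with $K$ a field containing $\mathbb F$. Put $d(A)=\infty$ if there is none. Our main result shows that this number can replace the size of the matrices.

**THEOREM 1.1.** *Let $A$ be any algebra, and let $\iota_i:H_i(A^-)\to H_i(\mathfrak{gl}(A))$ be induced by the corner inclusion.*

*(i) For every $m$ there is a number $N(m)$, depending only on $m$, such that $\iota_i$ is bijective for all $i\le m$ whenever $d(A)\ge N(m)$.*

*(ii) If $d=d(A)$ is finite, then $\iota_{2d+1}$ is not surjective.*

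*Hence all $\iota_i$ are bijective if and only if $d(A)=\infty$. In that case*
$$H_*(A^-)\cong\operatorname{Sym}\big(HC_*(A)[1]\big).$$

Next we allow coefficients. A bimodule $M$ over $A^{\otimes k}$ is an $A^-$-module under $a\cdot v=\sum_{i=1}^k(a_iv-va_i)$, where $a_i$ is $a$ placed in the $i$th factor. For $\sigma$ in the symmetric group $\mathfrak S_k$, let $M^\sigma$ be $M$ with its right action twisted by $\sigma$. Write $HH^*$ for Hochschild cohomology.

**THEOREM 1.2.** *Suppose $d(A)=\infty$. For every bimodule $M$ over $A^{\otimes k}$,*
$$H^m(A^-,M)\cong\bigoplus_{\sigma\in\mathfrak S_k}\ \bigoplus_{i+j=m}\operatorname{Hom}_{\mathbb F}\big(H_i(A^-),\,HH^j(A^{\otimes k},M^\sigma)\big).$$
*In particular, for any $A$-modules $V$ and $V'$,*
$$\operatorname{Ext}^m_{A^-}(V,V')\cong\bigoplus_{i+j=m}\operatorname{Hom}_{\mathbb F}\big(H_i(A^-),\,\operatorname{Ext}^j_A(V,V')\big),\tag{1.2}$$
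*and the summand $i=0$ is embedded by restriction from $A$ to $A^-$.*

For the Lie algebras of Weyl type the answer is explicit. Put $\Gamma_{\mathbb F}=\Gamma\otimes_{\mathbb Z}\mathbb F$.

**THEOREM 1.3.** *(i) As a graded space, $H_*(\mathcal W)\cong\operatorname{Sym}(X)$, where $X$ has one copy of $\Lambda^s(\Gamma_{\mathbb F})$ in degree $n+1+s+2j$ for each pair $s,j\ge0$.*

*(ii) For any $\mathcal A$-modules $V,V'$, the restriction $\operatorname{Ext}^m_{\mathcal A}(V,V')\to\operatorname{Ext}^m_{\mathcal W}(V,V')$ is bijective for $m\le n$. For all $m$,*
$$\operatorname{Ext}^m_{\mathcal W}(A_G,A_{G'})\cong
\begin{cases}\bigoplus_{i+j=m}H^i(\mathcal W)\otimes\Lambda^j(\mathbb F^n)&\text{if }G-G'\in\Gamma,\\[2pt]0&\text{otherwise.}\end{cases}$$

Degree two of (i) recovers the theorem on central extensions. Degree one of (ii) says that an extension of two $\mathcal A$-modules, formed among $\mathcal W$-modules, is again an $\mathcal A$-module. So this feature of Su's classification needs no grading and no finiteness condition.

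**REMARK 1.4.** The condition $d(A)=\infty$ holds in the following cases, among others.

(a) The element $1$ is a sum of commutators, as one sees by taking traces. Thus whenever $A=[A,A]$, the universal central extension of $A^-$ has kernel $HC_1(A)$.

(b) The algebra $A$ is simple and infinite-dimensional over its center, by Kaplansky's theorem. This covers all such division algebras, the simple quantum tori, and the infinite-dimensional simple unital $C^*$-algebras regarded as abstract algebras.

(c) As a special case of (b), $A$ is the algebra of differential operators on a smooth irreducible affine complex variety $Y$ of dimension $n\ge1$. Wodzicki [16] proved $HC_m(A)=\bigoplus_{j\ge0}H^{2n-m+2j}_{\rm dR}(Y)$, so $H_*(A^-)$ is determined by the topology of $Y$. For $Y=\mathbb C^n$ it is an exterior algebra with generators in degrees $2n+1,2n+3,\dots$. In that case $HH^j(A,A)=0$ for $j>0$ [12], so Theorem 1.2 gives $H^2(A^-,A^-)=0$. Hence this Lie algebra has no nontrivial formal deformation.

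**REMARK 1.5.** The number $N(m)$ given by our proof is very large. We do not know whether $N(m)=m$ is enough.

Two ideas in the proof are borrowed. Separating the powers of one element by two-sided multiplications is a basic device in the theory of functional identities [1]. Filtering tensors by their contractions imitates Weyl's decomposition into traceless parts. The new steps are an interpolation theorem for contractions over an arbitrary algebra (Proposition 2.2) and its use in place of invariant theory (Proposition 2.3).

Theorem 1.1(i) occupies Section 2. Theorems 1.1(ii) and 1.2 follow in Section 3, and Theorem 1.3 in Section 4.

## 2. PROOF OF THEOREM 1.1(i)

For $r\ge0$, put
$$E=E_r=A^{\otimes r}\otimes(A^{\rm op})^{\otimes r}.$$
Call the first $r$ tensor factors *left ends* and the last $r$ factors *right ends*. Write $a_p$ for $a\in A$ placed at the end $p$. An *edge* $e=\{p,q\}$ consists of a left end $p$ and a right end $q$. Two distinct edges *touch* if they share an end.

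Let $E^e\cong E_{r-1}$ be the tensor product of the factors other than $p,q$. The *contraction* along $e$ is
$$\pi_e:E\to A\otimes E^e,\qquad b_pc_q\,\xi\mapsto cb\otimes\xi\quad(\xi\in E^e).$$
It is a surjection of right $E$-modules, where the action on the target is $(w\otimes\xi)\,b_pc_q\eta=cwb\otimes\xi\eta$. Its kernel is the right ideal
$$R_e=\sum_{a\in A}(a_p-a_q)E.$$

For a set $S$ of edges, put $R_S=\bigcap_{e\in S}R_e$, with $R_\emptyset=E$. Let $S^f$ be the set of edges in $S$ that are disjoint from the edge $f$. Contractions along disjoint edges commute, so
$$\pi_f(R_S)\subset A\otimes R_{S^f}.\tag{2.1}$$
In such formulas $R_{S^f}$ is formed in $E^f$. Our first goal is equality in (2.1) when $f\notin S$ and $d(A)$ is large.

Fix $x\in A$ and an integer $L\ge1$. For $e=\{p,q\}$ define
$$\pi_e^u(\Theta)=\pi_e(x_p^u\Theta)=\pi_e(x_q^u\Theta),\qquad R_e^k=\bigcap_{0\le u\le k}\ker\pi_e^u,\qquad R^k_S=\bigcap_{e\in S}R_e^k .$$
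The maps $\pi_e^u$ are right $E$-linear, and they commute for disjoint edges. The elements $x_p$, taken over all ends, commute with one another. The definitions give
$$(x_p-x_q)E\subset R_e^k\quad\text{for all }k.\tag{2.2}$$
If $\lambda$ is a polynomial in these elements, of degree at most $c$ in $x_p$ and $x_q$ together, then
$$\lambda R_e^{k+c}\subset R_e^k.\tag{2.3}$$

Let $I(x)$ be the set of $c\in A$ with the following property: for each $j$ with $0\le j\le L$, there is an operator $t_j$ of the form $w\mapsto\sum_\nu a_\nu wb_\nu$ such that
$$t_j(x^i)=\delta_{ij}\,c\qquad(0\le i\le L).\tag{2.4}$$
This is a two-sided ideal of $A$. Let $\mathbf I(x)=I(x)^{\otimes2r}$, a two-sided ideal of $E$.

Finally, define functions $g_0(k)=2k+2$ and $g_{s+1}=g_s\circ g_s$. They satisfy $k\le g_s(k)\le g_{s+1}(k)$.

**PROPOSITION 2.1.** *Let $f$ be an edge, and let $S,T$ be sets of edges with $S\cap T=\emptyset$ and $f\notin S\cup T$. Put $s=|S|$, and suppose $L\ge g_s(k)+2r$. Let*
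$$\zeta_0,\dots,\zeta_k\in A\otimes\big(R_{S^f}\cap R_{T^f}^{\,g_s(k)}\big),\qquad a\in\mathbf I(x)^{2^s}.$$
*Then there is $\Theta\in R_S\cap R_T^k$ with $\pi_f^u(\Theta)=\zeta_ua$ for $0\le u\le k$.*

*Proof.* We use induction on $s$, for all $f$, $T$ and $k$ at once.

Let $s=0$ and $f=\{p,q\}$. Each $\zeta_ua$ lies in $I(x)\otimes R^{2k+2}_{T^f}$. By linearity, it suffices to find $\Theta\in R_T^k$ with
$$\pi_f^u(\Theta)=\delta_{uv}\,c\otimes\xi\qquad(0\le u\le k),\tag{2.5}$$
for given $v\le k$, $c\in I(x)$ and $\xi\in R^{2k+2}_{T^f}$.

Put
$$\Phi=\prod_{q'\ne q}(x_p-x_{q'})\prod_{p'\ne p}(x_q-x_{p'}),$$
where $q'$ runs over right ends and $p'$ over left ends. Let $\Lambda$ be the polynomial ring with one variable for each end outside $f$. It acts on $E^f$ through the corresponding copies of $x$. Replacing $x_p$ and $x_q$ by one indeterminate $y$ turns $\Phi$ into a monic homogeneous polynomial $\varphi\in\Lambda[y]$ of degree $2r-2$.

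The powers $y^i$ with $i<2r-2$, together with $\varphi,y\varphi,y^2\varphi,\dots$, form a $\Lambda$-basis of $\Lambda[y]$. Let $\chi:\Lambda[y]\to\Lambda$ take the coefficient of $y^v\varphi$ in this basis. For $0\le j\le k+2r-2$, put $\lambda_j=\chi(y^j)$. By homogeneity, $\lambda_j$ has degree at most $k$.

Choose $t_j$ as in (2.4). Regard it as an element of the factors $p,q$ of $E$, which act on $A$ from the right by two-sided multiplications. Define
$$\Theta=\sum_{j=0}^{k+2r-2}\Phi\,\lambda_j\,\xi\,t_j .$$
If $e$ touches $f$, then $\Theta\in R_e^k$ by (2.2). If $e\in T^f$, then $\Phi\lambda_j$ has degree at most $k+2$ in the two variables of $e$, so $\Theta\in R_e^k$ by (2.3). Thus $\Theta\in R_T^k$.

For $u\le k$, write $y^u\varphi=\sum_i\mu_iy^i$ with $\mu_i\in\Lambda$. Only exponents $i\le k+2r-2\le L$ occur, so
$$\pi_f^u(\Theta)=\sum_{i,j}t_j(x^i)\otimes\mu_i\lambda_j\xi=c\otimes\chi(y^u\varphi)\,\xi=\delta_{uv}\,c\otimes\xi .$$
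This proves (2.5).

Now assume the result for $s$, and let $S=S'\cup\{e\}$ have $s+1$ elements. If $e$ touches $f$, apply the induction hypothesis to $S'$ and $T\cup\{e\}$. This is allowed because $(T\cup\{e\})^f=T^f$, and it gives the required element.

Suppose that $e$ is disjoint from $f$. By linearity we may assume $a=a'a''$ with $a',a''\in\mathbf I(x)^{2^s}$. Put $K=g_s(k)$, and set $\zeta_u=0$ for $k<u\le K$. Since $g_s(K)=g_{s+1}(k)$, the induction hypothesis for $f,S',T,K$ gives
$$\Theta_0\in R_{S'}\cap R_T^K,\qquad\pi_f^u(\Theta_0)=\zeta_ua'\quad(0\le u\le K).$$

It remains to remove the error $\eta=\pi_e(\Theta_0)$. Since $e\in S^f$, we have $\pi_f^u(\eta)=\pi_e(\zeta_u)a'=0$ for $u\le K$. Therefore, with $T'=T\cup\{f\}$,
$$\eta\in A\otimes\big(R_{(S')^e}\cap R^K_{(T')^e}\big).$$
Apply the induction hypothesis to $e,S',T',k$ and the targets $\eta,0,\dots,0$. It gives $\Theta_1\in R_{S'}\cap R^k_{T'}$ with $\pi_e(\Theta_1)=\eta a''$. Then $\Theta=\Theta_0a''-\Theta_1$ lies in $R_S\cap R_T^k$, and $\pi_f^u(\Theta)=\zeta_ua'a''$ for $u\le k$. ∎

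A *matching* is a set $\Delta$ of pairwise disjoint edges. Put $j=r-|\Delta|$. Composing the contractions along $\Delta$ gives a surjection
$$\pi_\Delta:E_r\to A^{\otimes\Delta}\otimes E_j$$
with kernel $\sum_{e\in\Delta}R_e$. Let $R^{(j)}\subset E_j$ be the intersection of $R_e$ over all edges of $E_j$; in particular $R^{(0)}=\mathbb F$. This right ideal does not depend on how the ends are numbered.

**PROPOSITION 2.2.** *There is an increasing sequence $N_r$, independent of $A$ and $\mathbb F$, with the following property. Suppose $d(A)\ge N_r$. Let $\Delta$ be a matching in $E_r$, and let $S$ be the set of all edges not in $\Delta$. Then*
$$\pi_\Delta(R_S)=A^{\otimes\Delta}\otimes R^{(r-|\Delta|)}.$$

*Proof.* Take $L=g_{r^2}(0)+2r$. Consider the nonzero noncommutative polynomial
$$h(x,b_1,\dots,b_L)=\sum_\sigma\operatorname{sgn}(\sigma)\,x^{\sigma(0)}b_1x^{\sigma(1)}b_2\cdots b_Lx^{\sigma(L)},$$
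where $\sigma$ runs over the permutations of $\{0,\dots,L\}$. Every value $h(x,b)$ lies in $I(x)$. Indeed, replacing the factor $x^j$ in each term by $w$ defines an operator $t_j$, and (2.4) holds because the sum is alternating.

Put $N_r=\deg h$. Kaplansky's theorem [10] states that a simple algebra satisfying a polynomial identity of degree $N$ has dimension $d^2$ over its center, with $d\le N/2$. Such an algebra embeds in $M_d(K)$ for a splitting field $K$. Every nonzero quotient of $A$ has a simple quotient, and $d(A)\ge N_r$. Hence $h$ is not an identity of any nonzero quotient of $A$.

We claim that, for every $\nu\ge1$,
$$\sum_{x\in A}\mathbf I(x)^\nu=E.\tag{2.6}$$
Let $\mathfrak m$ be a maximal two-sided ideal of $E$. For each end $p$, the set $J_p=\{a\in A\mid a_p\in\mathfrak m\}$ is a proper ideal of $A$. Choose $z_p\in A^{L+1}$ with $h(z_p)\notin J_p$. On the span of all the $z_p$, each map $h\bmod J_p$ is a nonzero polynomial map. Since $\mathbb F$ is infinite, there is one point $(x,b)$ where none of them vanishes.

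For this $x$, none of the ideals $I(x)_pE$ lies in $\mathfrak m$. Their product is $\mathbf I(x)$, and $\mathfrak m$ is prime, so $\mathbf I(x)^\nu\not\subset\mathfrak m$. This proves (2.6).

Now let $S$ be any set of edges, $f\notin S$, and $\zeta\in A\otimes R_{S^f}$. Proposition 2.1, with $T=\emptyset$ and $k=0$, gives
$$\zeta\,\mathbf I(x)^{2^{|S|}}\subset\pi_f(R_S)\qquad\text{for every }x\in A.$$
By (2.6), $\zeta\in\pi_f(R_S)$. Thus equality holds in (2.1), in $E_r$ and likewise in every $E_{r'}$ with $r'\le r$. Applying this to the edges of $\Delta$ one after another proves the proposition. ∎

We turn to homology. Choose a resolution $\varepsilon:P\to A$ by projective $A$-bimodules, with $\varepsilon=0$ in positive degrees. The product
$$u\cdot v=\varepsilon(u)v$$
makes $P$ a differential graded associative algebra, without a unit in general. This product factors through a bimodule map $P\otimes_AP\to P$, and $\varepsilon$ is multiplicative.

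Put $Q=P[1]$. Let $b:Q\otimes_AQ\to Q$ be the shifted product, which has degree $-1$. All signs below follow the Koszul rule. The Chevalley–Eilenberg complex of $P^-$ is
$$C(P)=\bigoplus_{r\ge0}(Q^{\otimes r})_{\mathfrak S_r}.$$
Its differential is the internal one plus $\sum_{i\ne l}b_{il}$, where $b_{il}$ applies $b$ to the factors $i$ and $l$, in that order.

Taking coinvariants under a finite group is exact. Filtering by $r$ therefore shows that $\varepsilon$ induces a quasi-isomorphism from $C(P)$ to the Chevalley–Eilenberg complex $C(A)$ of $A^-$.

Let the $i$th left end and the $i$th right end act on the $i$th factor of $Q^{\otimes r}$ by left and right multiplication. Then $Q^{\otimes r}$ is a complex of projective left $E_r$-modules. Draw the edge joining the $i$th right end to the $l$th left end as an arrow $i\to l$. A matching $\Delta$ becomes a directed graph on $\{1,\dots,r\}$. Its components are cycles and exactly $r-|\Delta|$ paths, where an isolated vertex counts as a path. Put
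$$Q^\Delta=(E_r/\ker\pi_\Delta)\otimes_{E_r}Q^{\otimes r}.$$
This is a tensor product over the components of $\Delta$. A path with $s$ vertices contributes $Q^{\otimes_As}$. A cycle with $s$ vertices contributes $(Q^{\otimes_As})_\natural$, where $M_\natural=M/[A,M]$.

Form the relative bar and cyclic complexes
$$\mathbf B=\bigoplus_{s\ge1}Q^{\otimes_As},\qquad\mathbf Z=\bigoplus_{s\ge1}\big((Q^{\otimes_As})_\natural\big)_{\mathbb Z/s}.$$
Their differentials are the internal one plus the sum of $b$ over all arrows of the path or cycle that are not loops. Grouping graphs by their components gives
$$G_j:=\bigoplus_r\Big(\bigoplus_{|\Delta|=r-j}Q^\Delta\Big)_{\mathfrak S_r}=\operatorname{Sym}^j(\mathbf B)\otimes\operatorname{Sym}(\mathbf Z).$$

The quotient maps $Q^{\otimes r}\to Q^\Delta$ together induce maps
$$\tau_j:C(P)\to G_j .$$
These are chain maps. To see this, note that merging the ends of an arrow gives a bijection between two sets:

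- pairs consisting of a graph on $r$ vertices with $j$ paths and one of its arrows $i\to l$ with $i\ne l$;
- pairs consisting of an ordered pair $i\ne l$ and a graph with $j$ paths on the $r-1$ vertices obtained by merging $i$ and $l$.

These sets index the terms involving $b$ in $\partial\tau_j$ and in $\tau_j\partial$. Corresponding terms agree, because $b$ is a bimodule map defined on $Q\otimes_AQ$.

**PROPOSITION 2.3.** *If $d(A)\ge N_{m+1}$, then $\tau_0:C(P)\to\operatorname{Sym}(\mathbf Z)$ induces an isomorphism on $H_i$ for $i\le m$.*

*Proof.* First we show that $\mathbf B$ is contractible as a complex of bimodules. The map $P\to A$ is a homotopy equivalence of complexes of one-sided modules. So each $Q^{\otimes_As}$ maps quasi-isomorphically to $A[s]$. Hence $\mathbf B$ is quasi-isomorphic to the complex $\bigoplus_{s\ge1}A[s]$ whose differential on $A[s]$ is the alternating sum of $s-1$ identity maps. This differential is bijective for even $s$ and zero for odd $s$. Thus $\mathbf B$ is acyclic. It is bounded below and consists of projective bimodules, so it is contractible.

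Consider the subcomplex
$$G_j'=\big(R^{(j)}\mathbf B^{\otimes j}\big)_{\mathfrak S_j}\otimes\operatorname{Sym}(\mathbf Z)\subset G_j .$$
For $j\ge1$, a contracting homotopy on the first factor of $\mathbf B^{\otimes j}$ is $E_j$-linear, so it preserves $R^{(j)}\mathbf B^{\otimes j}$. Therefore
$$G_0'=\operatorname{Sym}(\mathbf Z),\qquad G_j'\text{ is acyclic for }j\ge1.\tag{2.7}$$

Let $F_jE_r$ be the intersection of $\ker\pi_\Delta$ over all matchings with fewer than $j$ paths. Then $F_0E_r=E_r$, and $F_jE_r=0$ for $j>r$. Adding an edge to a matching lowers its number of paths by one. The contractions therefore give an injection
$$F_jE_r/F_{j+1}E_r\longrightarrow\bigoplus_{|\Delta|=r-j}A^{\otimes\Delta}\otimes R^{(j)}.\tag{2.8}$$

For $r\le m+1$ this map is also surjective. By Proposition 2.2, an element of the summand $\Delta$ has a lift that is killed by the contraction along every edge outside $\Delta$. Every other matching with at most $j$ paths contains such an edge. So the lift lies in $F_jE_r$, and its other components in (2.8) vanish.

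Now filter $C=C(P)$ by the subcomplexes $F_jC=\bigcap_{i<j}\ker\tau_i$. Tensoring with $Q^{\otimes r}$ over $E_r$ and taking $\mathfrak S_r$-coinvariants are exact, so
$$F_jC=\bigoplus_r\big(F_jE_r\otimes_{E_r}Q^{\otimes r}\big)_{\mathfrak S_r}.$$
By (2.8), $\tau_j$ embeds $F_jC/F_{j+1}C$ in $G_j'$. Since $Q$ lies in degrees at least $1$, only $r\le m+1$ contributes in degrees at most $m+1$. The embedding is therefore bijective in those degrees, and it induces an isomorphism on $H_i$ for $i\le m$.

By (2.7), $H_i(F_jC/F_{j+1}C)=0$ for $j\ge1$ and $i\le m$. Also $F_jC$ vanishes in degrees below $j$. Descending induction on $j$ gives $H_i(F_1C)=0$ for $i\le m$. Hence
$$H_i(C)\cong H_i(C/F_1C)\cong H_i(\operatorname{Sym}(\mathbf Z))\qquad(i\le m).\qquad∎$$

*Proof of Theorem 1.1(i).* Put $N(m)=N_{m+1}$, and suppose $d(A)\ge N(m)$. Fix $l\ge1$, and let $A'=M_l(A)$ and $P'=M_l(P)$. Then $d(A')\ge d(A)$, and $P'$ is a resolution of $A'$ by projective $A'$-bimodules. Let $Q'$, $\mathbf Z'$ and $\tau_0'$ be the objects built from $P'$.

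The corner inclusion $P\to P'$ is multiplicative. It induces isomorphisms
$$(Q^{\otimes_As})_\natural\to(Q'^{\,\otimes_{A'}s})_\natural ,$$
whose inverses are the traces
$$u^1\otimes\cdots\otimes u^s\mapsto\sum u^1_{i_1i_2}\otimes u^2_{i_2i_3}\otimes\cdots\otimes u^s_{i_si_1}.$$
These isomorphisms commute with rotation and with the differentials, so they identify $\mathbf Z$ with $\mathbf Z'$. Under this identification, $\tau_0$ is the composite
$$C(P)\longrightarrow C(P')\xrightarrow{\ \tau_0'\ }\operatorname{Sym}(\mathbf Z).$$
Proposition 2.3 applies to both $\tau_0$ and $\tau_0'$. Hence $H_i(A^-)\to H_i(\mathfrak{gl}_l(A))$ is bijective for $i\le m$. This holds for every $l$, and homology commutes with direct limits. ∎

## 3. PROOF OF THEOREMS 1.1(ii) AND 1.2

We need the chain map behind (1.1). Let
$$Z(A)=\bigoplus_{s\ge1}\big(A[1]^{\otimes s}\big)_{\mathbb Z/s}$$
be Connes' cyclic complex shifted by one, and put $\mathbf L(A)=\operatorname{Sym}Z(A)$. Define $\tau_A:C(A)\to\mathbf L(A)$ by
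$$\tau_A(a_1\wedge\dots\wedge a_r)=\sum_{\sigma\in\mathfrak S_r}\pm\prod_{(i_1\cdots i_s)}(a_{i_1},\dots,a_{i_s}),\tag{3.1}$$
where the product runs over the cycles of $\sigma$ and the sign is the Koszul sign. This chain map is natural in $A$.

The Loday–Quillen–Tsygan theorem gives an isomorphism $H_*(\mathfrak{gl}(A))\cong H_*(\mathbf L(A))$, obtained by taking generalized traces along the cycles of permutations [7, §10.2]. On corner matrices this is (3.1). So $\iota_i$ is identified with $H_i(\tau_A)$.

*Proof of Theorem 1.1(ii).* Let $\rho:A\to M_d(K)$ be a unital homomorphism. Choose an $\mathbb F$-linear map $\lambda:K\to\mathbb F$ with $\lambda(1)=1$. Since $2d$ is even,
$$\psi(a_0,\dots,a_{2d})=\lambda\big(\operatorname{tr}\rho(a_0a_1\cdots a_{2d})\big)$$
is a cyclic cocycle. The chain $(1,\dots,1)$ with $2d+1$ entries is a cycle of Connes' complex, and $\psi$ takes the value $d\ne0$ on it. Extend $\psi$ to $\mathbf L(A)$ by zero on the other symmetric powers. It defines a nonzero functional on $H_{2d+1}(\mathbf L(A))$.

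By (3.1),
$$\psi\tau_A(a_0\wedge\dots\wedge a_{2d})=\pm\lambda\operatorname{tr}\Big(\rho(a_0)\sum_{\sigma\in\mathfrak S_{2d}}\operatorname{sgn}(\sigma)\,\rho(a_{\sigma(1)})\cdots\rho(a_{\sigma(2d)})\Big).$$
The inner sum vanishes on $d\times d$ matrices, by the Amitsur–Levitzki theorem [10]. Thus a nonzero functional vanishes on the image of $\iota_{2d+1}$. ∎

*Proof of Theorem 1.2.* Let $M_1,\dots,M_k$ be copies of the free bimodule $A\otimes A$. Form the algebra
$$A'=A\oplus M_1\oplus\dots\oplus M_k,\qquad M_iM_l=0\ \text{ for all }i,l.$$
It contains $A$, so $d(A')=\infty$. By Theorem 1.1(i), $\tau_{A'}$ is a quasi-isomorphism.

Grade $A'$ by $\mathbb Z^k$, with $M_i$ in the degree of the $i$th basis vector. We take the part of $\tau_{A'}$ of multidegree $(1,\dots,1)$ and lower homological degrees by $k$.

Identify $M_1\otimes\dots\otimes M_k$ with the left module $E_k$. The source becomes the Chevalley–Eilenberg complex $\Lambda^*(A^-)\otimes E_k$. Here $a\in A^-$ acts on $E_k$ through left multiplication by
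$$\sum_{p\text{ left}}a_p-\sum_{q\text{ right}}a_q .$$

In the target, the cyclic words that contain no letter from any $M_i$ give a factor $\mathbf L(A)$. The other words arrange $M_1,\dots,M_k$ into the cycles of a permutation $\sigma$, with a possibly empty word in $A$ between $M_i$ and $M_{\sigma(i)}$. For fixed $\sigma$ they form a complex $K_\sigma$. Since $M_iM_l=0$, this complex is the tensor product of $k$ two-sided bar resolutions, one for each arrow $i\to\sigma(i)$. Thus $K_\sigma$ is a free resolution of the right $E_k$-module $E_k/\ker\pi_\sigma$, where $\sigma$ is regarded as a matching.

We obtain a quasi-isomorphism
$$\Lambda^*(A^-)\otimes E_k\longrightarrow\mathbf L(A)\otimes\bigoplus_{\sigma\in\mathfrak S_k}K_\sigma .\tag{3.2}$$
Right multiplication by $E_k$ comes from bimodule endomorphisms of the $M_i$, and these extend to endomorphisms of $A'$. By naturality, (3.2) is right $E_k$-linear. Both sides are bounded below and consist of free modules, so (3.2) is a homotopy equivalence.

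Regard $M$ as a right $E_k$-module and apply $\operatorname{Hom}_{E_k}(-,M)$. The left side of (3.2) gives the Chevalley–Eilenberg cochain complex of $M$. The right side gives
$$\bigoplus_\sigma\operatorname{Hom}_{\mathbb F}\big(\mathbf L(A),\operatorname{Hom}_{E_k}(K_\sigma,M)\big).$$
The modules $E_k/\ker\pi_\sigma$ are the twists of the bimodule $A^{\otimes k}$ by all permutations. So, as $\sigma$ varies, the inner complexes compute the groups $HH^*(A^{\otimes k},M^\sigma)$. Also $H_*(\mathbf L(A))\cong H_*(A^-)$ by Theorem 1.1(i). This proves the first formula.

For $k=1$ and $M=\operatorname{Hom}_{\mathbb F}(V,V')$ we get (1.2). In this case the component of (3.2) along $\mathbb F\subset\mathbf L(A)$ is the antisymmetrization map from Lie chains to Hochschild chains. That map induces restriction on Ext groups, which proves the last assertion. ∎

## 4. PROOF OF THEOREM 1.3

We have $[t^{-\alpha}D_i,t^\alpha]=\alpha_i$, and $\alpha_i\ne0$ for some $\alpha\in\Gamma$. Hence $d(\mathcal A)=\infty$, and Theorems 1.1 and 1.2 apply. What remains is a computation in the associative algebra.

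**PROPOSITION 4.1.** $HC_m(\mathcal A)\cong\bigoplus_{j\ge0}\Lambda^{m-n-2j}(\Gamma_{\mathbb F})$.

*Proof.* Put $\mathcal O=\mathbb F[D_1,\dots,D_n]$. Then $\mathcal A=\mathcal O\rtimes\Gamma$, with $\Gamma$ acting by translations. The cyclic complex of $\mathcal A$ is graded by $\Gamma$, and $\operatorname{ad}D_i$ acts on its part of degree $\alpha$ by $\alpha_i$. Inner derivations act as zero on cyclic homology [7, §4.1], so only $\alpha=0$ contributes.

For a crossed product in characteristic zero, the part of cyclic homology belonging to the identity of the group is the hyperhomology of the group with coefficients in the cyclic complex of the base algebra [4, 9]. The Hochschild–Kostant–Rosenberg map [7, §3.4] replaces the cyclic complex of $\mathcal O$, equivariantly, by
$$\bigoplus_{p\ge0}\big(\Omega^0\to\Omega^1\to\dots\to\Omega^p\big).\tag{4.1}$$
Here $\Omega^i$ is the space of polynomial $i$-forms, placed in degree $2p-i$. As a $\Gamma$-module it is $\mathcal O\otimes\Lambda^i(\mathbb F^n)$, with trivial action on the second factor.

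Let $K$ be the kernel of the natural surjection $\Gamma_{\mathbb F}\to\mathbb F^n$. Suppose first that $\Gamma$ has a finite basis. Then $H_*(\Gamma,\mathcal O)$ is computed by the Koszul complex of the operators $e^{\partial_\gamma}-1$, where $\gamma$ runs over the basis and $\partial_\gamma$ is the directional derivative. Each of these operators is $\partial_\gamma$ times an invertible operator that commutes with all derivatives and fixes the constants. We may therefore use the $\partial_\gamma$ themselves.

The subspace $K$ acts by zero. The Koszul complex of the $n$ partial derivatives on $\mathcal O$ has homology only in degree $n$, where it consists of the constants. Thus
$$H_s(\Gamma,\mathcal O)\cong\Lambda^{s-n}(K).$$
More precisely, the inclusion of the constants induces a surjection
$$\Lambda^s(\Gamma_{\mathbb F})=H_s(\Gamma,\mathbb F)\to H_s(\Gamma,\mathcal O),$$
whose kernel is spanned by the products with more than $s-n$ factors in $K$. This description passes to the direct limit over finitely generated subgroups that span $\mathbb F^n$. So it holds for every $\Gamma$.

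The forms with constant coefficients make up a subcomplex of (4.1) with zero differential and trivial $\Gamma$-action. Its hyperhomology spectral sequence degenerates at the first page, and this page maps onto the first page for (4.1). Hence the latter sequence degenerates too, and
$$HC_m(\mathcal A)\cong\bigoplus_{0\le i\le p}\Lambda^i(\mathbb F^n)\otimes\Lambda^{m-2p+i-n}(K).$$
Put $j=p-i$ and use $\Gamma_{\mathbb F}\cong\mathbb F^n\oplus K$. ∎

*Proof of Theorem 1.3.* Part (i) follows from Theorem 1.1 and Proposition 4.1. In particular $H_i(\mathcal W)=0$ for $1\le i\le n$, so (1.2) gives the first assertion of (ii).

Let $\mathbb F_G$ be the one-dimensional $\mathcal O$-module on which $D_i$ acts by $G_i$. Then $A_G=\mathcal A\otimes_{\mathcal O}\mathbb F_G$, and $\mathcal A$ is free over $\mathcal O$. Hence
$$\operatorname{Ext}^j_{\mathcal A}(A_G,A_{G'})\cong\operatorname{Ext}^j_{\mathcal O}\Big(\mathbb F_G,\bigoplus_{\beta\in\Gamma}\mathbb F_{G'+\beta}\Big).$$
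By the Koszul resolution of $\mathbb F_G$, this is $\Lambda^j(\mathbb F^n)$ if $G-G'\in\Gamma$, and zero otherwise. Substituting in (1.2) completes the proof. ∎

## REFERENCES

[1] M. Brešar, M. A. Chebotar and W. S. Martindale III, *Functional Identities*, Birkhäuser, Basel, 2007.

[2] B. L. Feigin, The Lie algebras $\mathfrak{gl}(\lambda)$ and the cohomology of Lie algebras of differential operators, *Russian Math. Surveys* **43** (1988), no. 2, 169–170.

[3] B. L. Feigin and B. L. Tsygan, Additive K-theory, in *K-Theory, Arithmetic and Geometry*, Lecture Notes in Math. **1289**, Springer, 1987, 67–209.

[4] E. Getzler and J. D. S. Jones, The cyclic homology of crossed product algebras, *J. Reine Angew. Math.* **445** (1993), 161–174.

[5] C. Kassel and J.-L. Loday, Extensions centrales d'algèbres de Lie, *Ann. Inst. Fourier* **32** (1982), 119–142.

[6] W. Li, 2-Cocycles on the algebra of differential operators, *J. Algebra* **122** (1989), 64–80.

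[7] J.-L. Loday, *Cyclic Homology*, 2nd ed., Springer, Berlin, 1998.

[8] J.-L. Loday and D. Quillen, Cyclic homology and the Lie algebra homology of matrices, *Comment. Math. Helv.* **59** (1984), 565–591.

[9] V. Nistor, Group cohomology and the cyclic cohomology of crossed products, *Invent. Math.* **99** (1990), 411–424.

[10] L. H. Rowen, *Polynomial Identities in Ring Theory*, Academic Press, New York, 1980.

[11] B. Shoikhet, Cohomology of the Lie algebras of differential operators: lifting formulas, *Amer. Math. Soc. Transl. Ser. 2* **185** (1998), 95–110.

[12] R. Sridharan, Filtered algebras and representations of Lie algebras, *Trans. Amer. Math. Soc.* **100** (1961), 530–550.

[13] Y. Su, 2-Cocycles on the Lie algebras of generalized differential operators, *Comm. Algebra* **30** (2002), 763–782.

[14] Y. Su, Classification of quasifinite modules over the Lie algebras of Weyl type, *Adv. Math.* **174** (2003), 57–68.

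[15] B. L. Tsygan, Homology of matrix Lie algebras over rings and the Hochschild homology, *Uspekhi Mat. Nauk* **38** (1983), no. 2, 217–218.

[16] M. Wodzicki, Cyclic homology of differential operators, *Duke Math. J.* **54** (1987), 641–647.
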